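\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hits}{\rightsquigarrow}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}

\title[The Cartan--Leray spectral sequence of configuration spaces]{The Cartan--Leray spectral sequence of Euclidean configuration spaces: all pages and all differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

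\begin{document}

\begin{abstract}
We determine the mod $p$ Cartan--Leray spectral sequence of the covering $F_k(\mathbb R^n)\to B_k(\mathbb R^n)$ for every prime $p$, every $n\ge2$ and every $k$, with coefficients in any tensor power of a finite-dimensional graded vector space. Cohen treated the case $k=p$, and Knudsen and Li recently split the spectral sequence into summands indexed by partitions. We show that the sum over $k$ is a tensor product of explicit elementary spectral sequences. With trivial coefficients and $p\le p^j\le k<p^{j+1}$, the last nonzero differential has length exactly $1+(n-1)(p^j-p^{j-1})$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n\ge 2$, and take coefficients in $\F=\F_p$. Let $F_k$ be the space of ordered configurations of $k$ points in $\mathbb R^n$, and let $B_k=F_k/\Sigma_k$. For a finite-dimensional graded vector space $V$ there is a Cartan--Leray spectral sequence
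\[
E(k;V)_2^{s,t}=H^s\bigl(\Sigma_k;H^t(F_k)\otimes V^{\otimes k}\bigr)\Longrightarrow H^{s+t}(B_k;V^{\otimes k}).
\]
An even line $V$ gives trivial coefficients, and we then write $E(k)$. An odd line gives sign coefficients. Put $E(V)=\bigoplus_{k\ge0}E(k;V)$.

\subsection{Previous results}
Cohen \cite[III]{CLM} determined $E(p)$. He considered the direct calculation for general $k$ ``formidably complicated'', and computed $H_*(B_k)$ through iterated loop spaces instead.

The best result I know for general $k$ is the decomposition theorem of Knudsen and Li \cite[Theorem 1.1]{KL}. One has $H^*(F_k)=\bigoplus_{\lambda\vdash k}M_\lambda$. Write $\lambda\preccurlyeq\mu$ if $\lambda$ arises from $\mu$ by repeatedly splitting a block into $p$ equal blocks. They prove that $E(k)$ is a direct sum, over maximal $\mu$, of spectral sequences with second pages $\bigoplus_{\lambda\preccurlyeq\mu}H^*(\Sigma_k;M_\lambda)$. From this they deduce the vanishing theorem of Arone and Mahowald \cite{AM}. The differentials inside a summand are left undetermined, and when $p=2$ or $n$ is odd only one summand is nonzero (see \S\ref{sec:cor}).

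As a step towards the differentials, Li \cite{Li} has since given a formula for the homology transfer from $\Sigma_{p^2}$ to $\Sigma_p\wr\Sigma_p$ at odd primes. Differentials in the analogous spectral sequence for an elementary abelian subgroup are studied in \cite{BLZ}. The groups in the top row of the second page are known from the homology of free spectral Lie algebras \cite{AM,AC,Kj}.

This paper determines the whole spectral sequence.

\subsection{Notation}\label{sec:notation}
A class in $E(k;V)_2^{s,t}$ has \emph{weight} $k$ and \emph{degree} $s+t$. Its \emph{filtration} is the integer $\ell$ with $t=(n-1)(k-\ell)$; this is the number of blocks of $\lambda$. It also has an internal degree, coming from $V^{\otimes k}$ and preserved by all differentials. Its \emph{parity}, which governs signs, is that of degree plus internal degree. All elements and bases are homogeneous for these gradings. We write $\doteq$ for equality up to a nonzero scalar.

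For $k\geq 1$ put $m_k=(n-1)(k-1)$ and
\[
K_k=E(k;V)_2^{*,m_k},\qquad W_k=E(k;V)_\infty^{0,m_k}\subseteq K_k .
\]
Thus $K=\bigoplus_k K_k$ is the sum of the top rows, which is the part of filtration $1$. Fix a basis $\cW$ of $\bigoplus_kW_k$. Its size in each grading is found in Proposition \ref{prop:W}. For trivial coefficients, $\cW$ consists of a class $\iota$ of weight $1$ and degree $0$ and, if $p$ is odd and $n$ is even, one class of weight $2$ and degree $n-1$.

A \emph{letter} is a pair $c=(a,\epsilon)$ with $a\ge1$ and $\epsilon\in\{0,1\}$, where $\epsilon=0$ if $p=2$. Put
\[
|c|=a(p-1)-\epsilon,\qquad c^-=(a-1,\epsilon).
\]
The letter \emph{applies} to a class $y$ if $p=2$ or $y$ has the parity of $a$.

Coordinate projections and corestriction give $E(V)_2$ the following structure (\S\ref{sec:ops}).
\begin{itemize}
\item There is a graded commutative product which adds weights. This is not the cup product.
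\item There are divided powers $y^{[j]}$, defined if $y$ is even or $p=2$.
\item There is a linear operation $\gamma_c$ on the classes to which $c$ applies. It multiplies weight, filtration and internal degree by $p$, and $\deg\gamma_cy=p\deg y+|c|$.
\end{itemize}
Although $(0,0)$ is not a letter, we set $\gamma_{(0,0)}y=y^{[p]}$. For a set $S$, let $\Gamma[S]$ be the tensor product of divided power algebras on the even elements and exterior algebras on the odd ones. For $p=2$, use divided power algebras on all elements.

Next we define formal \emph{symbols} $u$, each with a \emph{height} $h(u)$.
\begin{itemize}
\item Every $w\in\cW$ is a symbol, and $h(w)=n-1$.
\item If $u$ is a symbol, $c=(a,\epsilon)$ applies to $u$, and $a>h(u)$, then $\sy cu$ is a symbol, of height $a-\epsilon+1$. Its weight and internal degree are $p$ times those of $u$, and its degree is $p\deg u+|c|-1$.
\end{itemize}
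Order the symbols of each weight as follows. The elements of $\cW$ come first, in any order. The symbols $\sy cu$ follow, ordered lexicographically by $(u,|c|)$.

A \emph{word} of length $i\ge0$ on $u$ is an expression $\gamma_{c_1}\cdots\gamma_{c_i}u$ in which each letter $c_j=(a_j,\epsilon_j)$ applies to what follows it. It is \emph{admissible} if
\[
a_j\le a_{j+1}-\epsilon_{j+1}\qquad(1\le j<i).
\]
An admissible word on a symbol $u$ is \emph{low} if $i=0$ or $a_i\le h(u)$, and \emph{high} otherwise. Put
\begin{align*}
\cP&=\{\text{low words on elements of }\cW\},\\
\cZ&=\{\text{low words on symbols outside $\cW$, with all $c_j\neq(1,1)$}\},
\end{align*}
and
\[
r_i=1+(n-1)(p-1)p^i,\qquad r_i'=1+(n-1)(p-1)^2p^i .
\]

\subsection{Results}

\begin{theorem}\label{thm:main}
The symbols can be realized as a basis of $K$ extending $\cW$, in such a way that the following holds. For each symbol $\sy cu$ there is a class
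\begin{equation}\label{eq:v}
v_{c,u}\in\gamma_cu+\spn\{\gamma_{c'}u' : u'>u\},
\end{equation}
and for each $z=\gamma_{c_1}\cdots\gamma_{c_i}\sy cu\in\cZ$ there are classes
\[
y_z\doteq\gamma_{c_1^-}\cdots\gamma_{c_i^-}v_{c,u}
\qquad\text{and, if $p$ and $z$ are odd,}\qquad
\zeta_z\doteq\gamma_{(1,1)}z,
\]
such that multiplication is an isomorphism of spectral sequences of algebras
\[
\Gamma[\cP]\otimes\bigotimes_{z\in\cZ}N_z\xrightarrow{\ \cong\ }E(V).
\]
Here $\Gamma[\cP]$ has no differentials. For $z$ of length $i$, the second page of $N_z$ and all its nonzero differentials are as follows.
\begin{enumerate}
\item[(I)] If $z$ is even or $p=2$, then $N_z=\Gamma[z]\otimes\Lambda[y_z]$ and
\[d_{r_i}\,z^{[j]}=z^{[j-1]}y_z.\]
\item[(II)] If $p$ and $z$ are odd, then $N_z=\Gamma[\zeta_z]\otimes\F[y_z]/(y_z^p)\otimes\Lambda[z]$ and
\[
d_{r_i}\bigl(\zeta_z^{[j]}y_z^{b}z\bigr)=\zeta_z^{[j]}y_z^{b+1}\quad(0\le b\le p-2),\qquad
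d_{r_i'}\,\zeta_z^{[j]}=\zeta_z^{[j-1]}y_z^{p-1}z .
\]
\end{enumerate}
The isomorphism is induced by a map of filtered cochain complexes.
\end{theorem}

Every page can be read off. Writing $i(z)$ for the length of $z$, we have
\[
E(V)_r\cong\Gamma[\cP]\otimes\bigotimes_{z:\ r\le r_{i(z)}}N_z\ \otimes\bigotimes_{\substack{z\text{ of type (II)}\\ r_{i(z)}<r\le r'_{i(z)}}}\Gamma[\zeta_z]\otimes\Lambda[y_z^{p-1}z],
\qquad E(V)_\infty\cong\Gamma[\cP].
\]
For example, let $p=2$, take trivial coefficients, and omit $\epsilon$. The symbols are $\sy{b_1}\cdots\sy{b_j}\iota$ with $b_j\ge n$ and $b_s\ge b_{s+1}+2$. The elements of $\cZ$ of weight $4$ have differentials
\[
d_n\sy{b_1}\sy{b_2}\iota=\gamma_{b_1}\sy{b_2}\iota+\cdots,\qquad
d_{2n-1}\,\gamma_a\sy b\iota=\gamma_{a-1}\gamma_b\iota\quad(1\le a\le b+1).
\]

\begin{corollary}\label{cor:lengths}
The differential $d_r$ of $E(k)$ is nonzero if and only if, for some $i\ge0$, either $r=r_i$ and $p^{i+1}\le k$, or $r=r'_i$ and $p^{i+2}\le k$. In particular, if $p\le p^j\le k<p^{j+1}$, the last nonzero differential has length $1+(n-1)(p^j-p^{j-1})$.
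\end{corollary}

The new content of Theorem \ref{thm:main} is the tensor decomposition and the determination of the differentials and intermediate pages for all $k$. It implies the Knudsen--Li decomposition, for every $V$ and at the cochain level (\S\ref{sec:cor}). The dimensions of the second page and of the abutment were known, but the proof recovers them and does not assume them. It therefore carries out the direct calculation that Cohen set aside. The basis of $K$ and the later terms in \eqref{eq:v} are produced by a recursion. We do not compare this basis with those of \cite{AM,AC,Kj}, and we do not treat cup products.

\subsection{Inputs and method}
Besides standard group cohomology, the proof of Theorem \ref{thm:main} uses three published facts.

\begin{enumerate}
\item[(F1)] The coordinate projections identify $H^*(F_k)$ with the direct sum, over the set partitions $\{S_1,\dots,S_\ell\}$ of $\{1,\dots,k\}$, of $\bigotimes_jH^{m_{|S_j|}}(F_{S_j})$. This is due to Arnold and Cohen; see \cite[\S\S3.2--3.3]{KL}.
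\item[(F2)] $B_k$ is homotopy equivalent to a CW complex of dimension $m_k$; see \cite[\S3]{BZ}. So its cohomology with any local coefficients vanishes above degree $m_k$.
\item[(F3)] For a graded vector space $U$, the algebra $\bigoplus_\ell H_*(\Sigma_\ell;U^{\otimes\ell})$ is free graded commutative (polynomial if $p=2$) on the iterated Dyer--Lashof operations indexed by the admissible words on a basis of $U$. See \cite[I, Theorem 4.1]{CLM} and \cite[IX, Theorem 2.1]{BMMS}.
\end{enumerate}
In (F3), the letter $(a,\epsilon)$ applied to a class of degree $q$ stands for $\beta^\epsilon Q^{(q+a)/2}$, or for $Q^{q+a}$ if $p=2$. The usual admissibility condition then becomes ours, and the excess condition becomes $a_1\ge1$.

The idea of studying $E(k)$ through coordinate projections and transfers is from \cite{KL,Li}. Divided powers on the cohomology of extended powers appear in \cite{GSS}. The factors $N_z$ follow the pattern of the Kudo transgression theorem \cite[\S3]{May}. The matching of low and high words is that of a Koszul resolution with a Poincar\'e--Birkhoff--Witt basis \cite{Pr}. Related exact complexes, built from wreath product transfers, occur in the work of Behrens and Kuhn on the Goodwillie tower of the circle \cite{Be,Ku}.

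\section{Operations}\label{sec:ops}

\subsection{Operations in group cohomology}
For a graded vector space $U$, put $D_\ell U=H^*(\Sigma_\ell;U^{\otimes\ell})$ and $DU=\bigoplus_{\ell\geq0} D_\ell U$. Let $R_\ell$ be the bar resolution for $\Sigma_\ell$. For a cochain complex $X$, put $\cD_\ell X=\Hom_{\Sigma_\ell}(R_\ell,X^{\otimes\ell})$. There is a natural isomorphism $H^*(\cD_\ell X)\cong D_\ell H^*(X)$; see \cite[\S1]{May}.

Let $G$ be a finite group, $R$ a free resolution of finite type for $G$, and $C$ a bounded complex of $G$-modules. Then
\begin{equation}\label{eq:nak}
\cD_\ell\Hom_G(R,C)\cong\Hom_{G\wr\Sigma_\ell}(R_\ell\otimes R^{\otimes\ell},C^{\otimes\ell}).
\end{equation}
This gives Nakaoka's isomorphism $D_\ell H^*(G;C)\cong H^*(G\wr\Sigma_\ell;C^{\otimes\ell})$. For $H\le G$, it identifies $D_\ell(\mathrm{cor}_H^G)$ with corestriction from $H\wr\Sigma_\ell$, since both are given by summing over $(G/H)^\ell$.

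Let $T$ be a twisted commutative algebra. This means a sequence of graded $\Sigma_k$-modules $T(k)$, with $T(0)=\F$, and with equivariant, unital, associative products $T(k)\otimes T(l)\to T(k+l)$ that are graded commutative up to the block transposition. Put
\[\cH(T)=\bigoplus_k\cH(T)_k,\qquad\cH(T)_k=H^*(\Sigma_k;T(k)).\]
Multiplying coefficients and corestricting from $\Sigma_k\times\Sigma_l$ makes $\cH(T)$ a graded commutative algebra. Multiplying and corestricting from $\Sigma_k\wr\Sigma_\ell$ gives maps
\[
\theta_\ell\colon D_\ell(\cH(T)_k)\to\cH(T)_{k\ell}\qquad(k\ge1).
\]

For $T(k)=U^{\otimes k}$ we get $\cH(T)=DU$, and this example is universal. Indeed, given linear maps $U_k\to\cH(T)_k$ for $k\ge1$, products of the $\theta_\ell$ define a map
\begin{equation}\label{eq:univ}
D\Bigl(\bigoplus_kU_k\Bigr)\cong\bigotimes_kDU_k\longrightarrow\cH(T).
\end{equation}
It commutes with products and with the $\theta_\ell$, by transitivity of corestriction and the remark after \eqref{eq:nak}. So identities between operations may be checked in $DU$.

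Recall the cohomology of $\Sigma_p$ with coefficients in $(\F y)^{\otimes p}$. In positive degrees it has one basis element $t_c$, of degree $|c|$, for each letter $c$ that applies to $y$. For odd $p$, write $H^*(C_p)=\Lambda[\xi]\otimes\F[x]$ with $x=\beta\xi$, and put $\nu=(p-1)/2$. Then $t_{(a,\epsilon)}$ restricts to $x^{a\nu}(\xi/x)^\epsilon$. For $p=2$ we have $H^*(C_2)=\F[x]$ and $t_{(a,0)}=x^a$. For $y\in\cH(T)_k$ with $k\geq1$, define
\[
\gamma_cy=\theta_p(t_c\,y^{\otimes p}),\qquad y^{[j]}=\theta_j(y^{\otimes j}),
\]
the latter when $y$ is even or $p=2$.

\begin{lemma}\label{lem:elem}
Whenever the terms are defined, the following hold.
\begin{enumerate}
\item[(a)] $y^{[i]}y^{[j]}=\binom{i+j}iy^{[i+j]}$, $\ (y+y')^{[j]}=\sum_i y^{[i]}y'^{[j-i]}$, and $(y^{[p^r]})^{[p]}\doteq y^{[p^{r+1}]}$.
\item[(b)] $\gamma_c$ is linear.
\item[(c)] $\gamma_c(yy')=0$ and $(yy')^{[p]}=0$ if $y$ and $y'$ have positive weight.
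\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a calculation with invariant tensors. Its last formula uses that $\Sigma_{p^r}\wr\Sigma_p$ has index prime to $p$ in $\Sigma_{p^{r+1}}$.

For (b), the mixed terms of $(\F y\oplus\F y')^{\otimes p}$ form a projective module, and $|c|>0$.

For (c), in the universal example the class is a corestriction from the diagonal subgroup $\Sigma_p\le\Sigma_p\times\Sigma_p\le\Sigma_{2p}$, with coefficients in a line preserved by $\Sigma_p\times\Sigma_p$. Every class on $\Sigma_p$ is a corestriction from $C_p$. Finally, corestriction from $C_p$ to $C_p\times C_p$ is zero with trivial coefficients.
\end{proof}

The coordinate projections make $T(k)=H^*(F_k)\otimes V^{\otimes k}$ a twisted commutative algebra, with $\cH(T)=E(V)_2$. By (F1), Shapiro's lemma and Nakaoka's isomorphism, the map \eqref{eq:univ} is an isomorphism
\begin{equation}\label{eq:E2}
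DK\cong E(V)_2 .
\end{equation}
It takes $D_\ell K$ onto the part of filtration $\ell$.

\subsection{Operations on filtered cochains}
Our filtrations $X^{\ge\ell}$ are decreasing, and finite in each weight. Write $\overline X=H^*(\gr X)$. An \emph{equivalence} is a filtered chain map inducing an isomorphism on $\overline X$.

A \emph{bar} is a filtered complex with basis $e,de$, where $e$ has filtration $\alpha$ and $de$ has filtration $\alpha+g$. We say that it \emph{starts} at $\alpha$ and has \emph{gap} $g$. Over a field, a finitely filtered complex is a direct sum of bars and one-dimensional complexes. Bars of gap $0$ are filtered contractible. Applying this to mapping cones shows that equivalences have filtered homotopy inverses.

Let $\tau_{\le t}$ denote canonical truncation. For $k,\ell\ge1$ put
\[
A_k^{\ge\ell}=\Hom_{\Sigma_k}\bigl(R_k,\ (\tau_{\le(n-1)(k-\ell)}C^*(F_k))\otimes V^{\otimes k}\bigr),\qquad A_k=A_k^{\ge1}.
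\]
Let $A_0=\F$, in filtration $0$, and let $A=\bigoplus_kA_k$. Then $H^*(A_k)=H^*(B_k;V^{\otimes k})$ and $\overline A=E(V)_2$. This is the standard description of the Cartan--Leray spectral sequence, from its second page on, by the truncation filtration. The differential that raises our filtration by $g$ is $d_{1+(n-1)g}$.

\begin{lemma}\label{lem:cochain}
There are filtered chain maps $A_k\otimes A_l\to A_{k+l}$ and $\cD_\ell A_k\to A_{k\ell}$ which induce the product and $\theta_\ell$ on $\overline A$. The sources carry the tensor product filtrations.
\end{lemma}

\begin{proof}
Consider the $\Sigma_k\wr\Sigma_\ell$-equivariant maps
\[
C^*(F_k)^{\otimes\ell}\xrightarrow{\ \simeq\ }\bigl(C_*(F_k)^{\otimes\ell}\bigr)^*\xleftarrow{\ \simeq\ }C^*(F_k^{\,\ell})\longrightarrow C^*(F_{k\ell}).
\]
The middle one is dual to the shuffle map, which is strictly symmetric. The last one is induced by the coordinate projections. All three preserve truncations. Moreover, a tensor product of truncations $\tau_{\le t_j}$ lies in the truncation $\tau_{\le\sum t_j}$ of the tensor product.

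Now tensor with $V^{\otimes k\ell}$, apply \eqref{eq:nak}, change resolutions, and corestrict on cochains. The backward arrow becomes an equivalence, and we replace it by a filtered homotopy inverse. The result induces $\theta_\ell$ by construction. The product is constructed in the same way.
\end{proof}

In particular, if classes in $\overline A$ are represented by cocycles of $A$, then so are their products, their divided powers and their images under $\gamma_c$.

\section{A basis of \texorpdfstring{$DU$}{DU}}

The double coset method in the next proof goes back to Kahn and Priddy \cite{KP}; compare \cite{Li}. We need only leading terms.

\begin{lemma}\label{lem:two}
In $D_{p^2}(\F u)$, every class $\gamma_c\gamma_bu$ and every class $\gamma_c(u^{[p]})$ is a linear combination of admissible words $\gamma_{c'}\gamma_{b'}u$. If $\gamma_c\gamma_bu$ is not admissible, then only words with $|b'|>|b|$ occur in its expansion.
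\end{lemma}

\begin{proof}
Call a class in $D_{p^2}(\F u)$ \emph{primitive} if it restricts to zero on $\Sigma_i\times\Sigma_{p^2-i}$ for all $0<i<p^2$. By Shapiro's lemma, this says that the corresponding operation is additive on the generators of $D(\F u'\oplus\F u'')$. The classes in the statement are therefore primitive, by Lemma \ref{lem:elem}.

The primitives are dual to the indecomposables in (F3). In each degree, their dimension is thus the number of admissible words of length two. For the first assertion it now suffices to show that these words are linearly independent.

Let $p$ be odd. Let $\gamma_c\gamma_bu$ be admissible, with $c=(a,\epsilon)$ and $b=(a',\epsilon')$, and put $e=a'-\epsilon'-a\ge0$. This word is the corestriction of a class $\omega$ on $\Sigma_p\wr\Sigma_p$. Let $G=C_p\times C_p$ be the regular subgroup whose first factor permutes the blocks and whose second factor acts diagonally. Write $H^*(G)=\Lambda[\xi_1,\xi_2]\otimes\F[x_1,x_2]$, and put
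\[
L=x_1x_2^p-x_1^px_2,\qquad M=x_1\xi_2-x_2\xi_1 .
\]
Both classes are invariant under $SL_2(\F_p)$.

Up to a unit, $\omega|_G$ is the product of $t_c(x_1,\xi_1)$ and the total Steenrod power of $t_b(x_2,\xi_2)$. The total power is multiplicative up to sign. Up to units, it sends $x_2$ to $L/x_1$ and $\xi_2$ to $x_1^{\nu-1}M$. Hence
\[
\omega|_G\doteq L^{a'\nu-\epsilon'}M^{\epsilon'}x_1^{-e\nu}(\xi_1/x_1)^\epsilon .
\]

Apply the double coset formula. Corestrictions to $G$ from proper subgroups vanish, so only the $G$-invariant partitions of the set $G$ into $p$ blocks of size $p$ contribute. These are the coset partitions of the $p+1$ subgroups of order $p$. The group $SL_2(\F_p)$ permutes them transitively. It acts trivially on the coefficient line, because it is generated by elements of order $p$. Therefore
\[
(\gamma_c\gamma_bu)|_G\doteq L^{a'\nu-\epsilon'}M^{\epsilon'}\Bigl[x_1^{-e\nu}\Bigl(\frac{\xi_1}{x_1}\Bigr)^{\epsilon}+\sum_{j\in\F_p}(x_2+jx_1)^{-e\nu}\Bigl(\frac{\xi_2+j\xi_1}{x_2+jx_1}\Bigr)^{\epsilon}\Bigr].
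\]
Put $\chi=\xi_1/x_1$ and $\psi=\xi_2/x_2-\xi_1/x_1$, so that $M=x_1x_2\psi$. Expand in powers of $x_1$, with coefficients in $\F[x_2^{\pm1}]\otimes\Lambda[\chi,\psi]$. The $p$ terms of the sum over $j$ are power series with the same constant term, so their sum is divisible by $x_1$. Since $e\ge0$, the lowest term of the whole expression is
\[
x_1^{(a+\epsilon')\nu}\,x_2^{\,pa'\nu-(p-1)\epsilon'}\,\psi^{\epsilon'}\chi^{\epsilon}.
\]
This monomial determines $c$ and $b$, which proves independence.

For $p=2$ the total square sends $x_2$ to $L/x_1$, and the same argument gives
\[
(\gamma_c\gamma_bu)|_G=L^{a'}\bigl(x_1^{-e}+x_2^{-e}+(x_1+x_2)^{-e}\bigr).
\]
The lowest term is $x_1^ax_2^{2a'}$, and independence follows again.

For the last assertion, note that both $a$ and $a-\epsilon$ are weakly increasing functions of $|(a,\epsilon)|$. Suppose that an admissible word $\gamma_{c'}\gamma_{b'}u$ with $|b'|\le|b|$ occurs in $\gamma_c\gamma_bu$. Since $|c'|+p|b'|=|c|+p|b|$, we have $|c|\le|c'|$. Admissibility of $\gamma_{c'}\gamma_{b'}u$ then implies that of $\gamma_c\gamma_bu$.
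\end{proof}

\begin{proposition}\label{prop:basis}
Fix a basis of $U$, and let $P\subseteq DU$ be the span of the admissible words on its elements.
\begin{enumerate}
\item[(a)] Every word on $u$ is a linear combination of admissible words on $u$ of the same length.
\item[(b)] The admissible words form a basis of $P$. For any basis $S$ of $P$, the map $\Gamma[S]\to DU$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Rewriting an inadmissible adjacent pair by Lemma \ref{lem:two} increases $(|c_i|,\dots,|c_1|)$ lexicographically. There are finitely many words on $u$ of a given length and degree, so the process ends.

(b) We may assume that $U$ is finite-dimensional. Let $S_0$ be the set of admissible words. By (F3), $\Gamma[S_0]$ and $DU$ have the same finite dimension in each grading. We show by induction on $\ell$ that the image $I$ of $\Gamma[S_0]$, which is a subalgebra, contains $D_\ell U$. This is clear for $\ell\le1$.

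If $\ell$ is not a power of $p$, then some $\binom\ell i$ with $0<i<\ell$ is prime to $p$. So the product $D_iU\otimes D_{\ell-i}U\to D_\ell U$ is onto.

If $\ell=p^{i+1}$, then $\theta_p\colon D_pD_{p^i}U\to D_\ell U$ is onto, since the wreath product has index prime to $p$. By induction $D_{p^i}U$ has a basis of divided power monomials $y$. Hence $D_\ell U$ is spanned by products of such monomials and by the classes $\gamma_cy$ and $y^{[p]}$. Up to a unit, each $y$ is either a product of two classes of positive weight or equal to $f^{[p^r]}$ with $f\in S_0$.

In the first case $\gamma_cy$ and $y^{[p]}$ vanish, by Lemma \ref{lem:elem}(c). In the second case $y^{[p]}\doteq f^{[p^{r+1}]}\in I$, and we show that $\gamma_cy\in P$ by induction on $r$. For $r=0$ this is (a). For $r>0$, Lemma \ref{lem:two} writes $\gamma_cy$ as a combination of classes $\gamma_{c'}\gamma_{b'}(f^{[p^{r-1}]})$. These lie in $P$ by induction and (a).

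Thus $\Gamma[S_0]\cong DU$. The sum formula in Lemma \ref{lem:elem}(a) lets us replace $S_0$ by any other basis of $P$.
\end{proof}

\section{Transgression}

Let $z,y\in\overline A$ have filtrations $\alpha<\beta$. Write $z\hits y$ if some cochain $\tilde z\in A^{\ge\alpha}$ represents $z$, while $d\tilde z$ lies in $A^{\ge\beta}$ and represents $y$. Equivalently, there is a filtered chain map from a bar to $A$ which sends the two basis classes to $z$ and $y$. We allow $y=0$. For fixed $\alpha$ and $\beta$, the relation is linear in $(z,y)$.

The next lemma is the form of Kudo's transgression theorem that we need.

\begin{lemma}\label{lem:kudo}
Suppose that $z\hits y$.
\begin{enumerate}
\item[(a)] If $z$ is even or $p=2$, then $z^{[j]}\hits z^{[j-1]}y$ for all $j\geq1$.
\item[(b)] If $c\ne(1,1)$ applies to $z$, then $\gamma_cz\hits\kappa\,\gamma_{c^-}y$ for some $\kappa\in\F^\times$.
\item[(c)] If $p$ and $z$ are odd, then $\gamma_{(1,1)}z\hits\kappa\,y^{p-1}z$ for some $\kappa\in\F^\times$.
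\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the bar with basis $z$ and $y=dz$. By Lemma \ref{lem:cochain}, it suffices to prove the relations in the complexes $\cD_jX$.

For (a), the tensor $z^{\otimes j}$ is invariant. Its differential is the sum of the $j$ tensors with exactly one factor $y$, and this sum represents $z^{[j-1]}y$.

For (b) and (c), write $X^{\otimes p}=\bigoplus_{j=0}^pX_j$, where $X_j$ is spanned by the tensors with $j$ factors $y$. Let $Q\subseteq\cD_pX$ be the subcomplex given by $j\ge1$. For $0<j<p$, the module $X_j$ is induced from a character of $\Sigma_{p-j}\times\Sigma_j$, a group of order prime to $p$. So it has no higher cohomology, and it has invariants only if the character is trivial. This happens for exactly one $j$:
\begin{itemize}
\item If $z$ is even or $p=2$, then $j=1$. The invariant is $d(z^{\otimes p})$.
\item If $p$ and $z$ are odd, then $j=p-1$. The invariant represents $y^{[p-1]}z\doteq y^{p-1}z$, and its differential is $p\,y^{\otimes p}=0$.
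\end{itemize}
In both cases the invariant is a cocycle. The classes in $H^*(\Sigma_p;X_p)$ are represented by cocycles too, because $X_p$ is a subcomplex. Hence $H^*(Q)$ has a basis consisting of this invariant and the classes $\gamma_{c'}y$, including $\gamma_{(0,0)}y$ when it is defined.

Since $X$ is acyclic, so is $\cD_pX$. The connecting map $H^*(\Sigma_p;X_0)\to H^{*+1}(Q)$ is therefore an isomorphism. Its source has dimension at most one in each degree. So each of the basis cocycles of $Q$ is the coboundary of a cochain representing a generator of $H^*(\Sigma_p;X_0)$ of degree one less. It remains to observe that
\[
\deg\gamma_{c^-}y=\deg\gamma_cz+1,\qquad\deg y^{p-1}z=\deg\gamma_{(1,1)}z+1.\qedhere
\]
\end{proof}

Now suppose that $z\hits y_z$, with filtrations $p^i$ and $p^{i+1}$. Put $g=(p-1)p^i$. If $p$ and $z$ are odd, normalize $\zeta_z\doteq\gamma_{(1,1)}z$ so that $\zeta_z\hits y_z^{p-1}z$. This relation has gap $(p-1)g$.

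Regard the algebra $N_z$ of Theorem \ref{thm:main} as a filtered differential graded algebra, whose differential is given by all the formulas listed in (I) or (II). As a complex, it is the direct sum of $\F\cdot1$ and the listed bars. The gaps $g$ and $(p-1)g$ correspond to $d_{r_i}$ and $d_{r_i'}$, so its spectral sequence is the one described in the theorem.

\begin{lemma}\label{lem:model}
There is a filtered chain map $N_z\to A$ which induces the evident algebra map $N_z\to\overline A$. Every listed bar of $N_z$ that starts at $\alpha$ has gap at most $(p-1)\alpha$.
\end{lemma}

\begin{proof}
It suffices to check $e\hits de$ in $A$ for each listed bar. Lemma \ref{lem:kudo}(a) does this for $e=z^{[j]}$ and $e=\zeta_z^{[j]}$.

For $e=\zeta_z^{[j]}y_z^bz$, multiply the representative of $\zeta_z^{[j]}$ just obtained by $b$ copies of $d\tilde z$ and by $\tilde z$. The differential raises the filtration of the first factor by at least $(p-1)g>g$. So the Leibniz rule gives $e\hits\zeta_z^{[j]}y_z^{b+1}$.

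Finally, the bars of gap $g$ start at $p^i$ or later. In type (II), the bars of gap $(p-1)g$ start at $p^{i+1}$ or later.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first record two degree bounds. We have $m_{pk}=pm_k+(n-1)(p-1)$ and $m_k+m_l\le m_{k+l}$. Every letter of a word in $\cP$ has $a\le n-1$, so
\begin{equation}\label{eq:low}
\text{the weight $k$ part of $\Gamma[\cP]$ lies in degrees $\le m_k$.}
\end{equation}
By induction, all heights are at least $n-1$. So the letter of a symbol $\sy cu$ has $a\ge n$, and $|c|>(n-1)(p-1)$. Another induction gives
\begin{equation}\label{eq:high}
\text{a symbol of weight $k$ has degree $\ge m_k$.}
\end{equation}
There are finitely many symbols and words in each weight and degree.

We construct the classes $\sy cu$ and $v_{c,u}$ by induction on weight. In weight $1$ we have $K_1=W_1=V$. Let $k\ge2$, and assume:
\begin{quote}
The symbols of weight $<k$ have been realized as a basis of $K_{<k}=\bigoplus_{j<k}K_j$. Each symbol $\sy cu$ among them satisfies $\sy cu\hits v_{c,u}$ for a class $v_{c,u}$ as in \eqref{eq:v}.
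\end{quote}

Let $\cP'\subseteq\cP$ and $\cZ'\subseteq\cZ$ consist of the words on symbols of weight $<k$. The words themselves may have any weight. For $z\in\cZ'$, repeated use of Lemma \ref{lem:kudo}(b) gives $z\hits y_z$, with $y_z$ as in the theorem. Put
\[
N'=\Gamma[\cP']\otimes\bigotimes_{z\in\cZ'}N_z .
\]
The elements of $\cW$ are represented by cocycles, hence so are all monomials of $\Gamma[\cP']$. Multiplying these cocycles and the maps of Lemma \ref{lem:model}, in a fixed order, gives a filtered chain map $\phi\colon N'\to A$. It induces the multiplication map $N'\to\overline A$.

\subsection*{Step 1: the image of \texorpdfstring{$N'$}{N'}}
Call $z=\gamma_{c_1}\cdots\gamma_{c_i}\sy cu\in\cZ'$ \emph{basic} if $a_1,\dots,a_i\ge2$. This includes the case $i=0$. For basic $z$ put
\[
\hat z=\gamma_{c_1^-}\cdots\gamma_{c_i^-}\gamma_cu .
\]
If $c=(a,\epsilon)$, the condition $a_i\le h(\sy cu)$ reads $a_i-1\le a-\epsilon$. Hence $z\mapsto\hat z$ is a bijection from the basic words onto the high words on symbols of weight $<k/p$. By \eqref{eq:v}, linearity and Proposition \ref{prop:basis}(a),
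\begin{equation}\label{eq:tri}
y_z\doteq\hat z+(\text{a combination of admissible words on symbols }u'>u).
\end{equation}
Replacing each $\hat z$ by $y_z$ is therefore a triangular change of basis.

In an admissible word, the letter $(1,1)$ can occur only in the outermost position. So the low words on symbols of weight $<k$ that lie outside $\cP'\cup\cZ'$ are exactly the words $\gamma_{(1,1)}z$, with $z\in\cZ'$ of type (II). It follows that the span of the admissible words on symbols of weight $<k$ has the basis
\begin{equation}\label{eq:basis}
\cP'\ \cup\ \cZ'\ \cup\ \{\zeta_z : z\text{ of type (II)}\}\ \cup\ \{y_z : z\text{ basic}\}\ \cup\ \cY .
\end{equation}
Here $\cY$ is the set of high words on symbols $u$ with $k/p\le\wt u<k$.

Every $z\in\cZ'$ is uniquely of the form $\gamma_{(1,0)}^rz_0$ with $z_0$ basic. If $p$ is odd and $z_0$ is even, then only $r=0$ occurs, and $\Gamma[y_{z_0}]=\Lambda[y_{z_0}]$. Otherwise every $r\ge0$ occurs, and $y_z\doteq y_{z_0}^{[p^r]}$. In that case $\Gamma[y_{z_0}]$ is the tensor product over $r$ of the algebras $\F[y_z]/(y_z^p)$. Proposition \ref{prop:basis}(b), applied to \eqref{eq:basis}, now gives
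\begin{equation}\label{eq:split}
N'\otimes\Gamma[\cY]\cong D(K_{<k}).
\end{equation}

The words in $\cY$ have weight at least $k$. Those of weight exactly $k$ are the words $\gamma_cu$ for which $\sy cu$ is a symbol of weight $k$. Let $Y$ be their span. It lies in filtration $p$, and in degrees $>m_k$ by \eqref{eq:high}. By \eqref{eq:E2} and \eqref{eq:split},
\begin{equation}\label{eq:weightk}
\overline{A_k^{\ge2}}=N'_k\oplus Y,
\end{equation}
where $N'_k$ is the part of weight $k$. In particular,
\begin{equation}\label{eq:equiv}
\phi\colon (N'_k)^{\ge\ell}\to A_k^{\ge\ell}\quad\text{is an equivalence for every }\ell>p .
\end{equation}

\subsection*{Step 2: excluding long differentials}
We claim:
\begin{equation}\label{eq:nolong}
\text{every cocycle of degree $>m_k$ in $A_k^{\ge p^2+1}$ is a coboundary in $A_k^{\ge p+1}$.}
\end{equation}
The tensor product of two bars of gaps $g\le g'$ is a sum of two bars of gap $g$, and these start no earlier than either factor. By Lemma \ref{lem:model}, $N'$ is therefore the direct sum of $\Gamma[\cP']$ and of bars that run from some filtration $\alpha$ to filtration at most $p\alpha$.

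By \eqref{eq:low}, a cocycle of degree $>m_k$ in $(N'_k)^{\ge p^2+1}$ is a combination of ends of bars, with each end of filtration $>p^2$. These bars start in filtration $>p$. The claim now follows from \eqref{eq:equiv}.

\subsection*{Step 3: the classes \texorpdfstring{$v_{c,u}$}{v}}
Let $\sy cu$ be a symbol of weight $k$. We construct a class $v_{c,u}$ as in \eqref{eq:v} which is represented by a cocycle in $A_k^{\ge p}$ and satisfies $v_{c,u}-\gamma_cu\in N_k'$.

If $u\in\cW$, take $v_{c,u}=\gamma_cu$.

Otherwise write $u=\sy bf$. The condition that $\sy cu$ be a symbol implies that $c^-$ is a letter and that $\gamma_{c^-}\gamma_bf$ is not admissible. Lemma \ref{lem:kudo}(b) gives
\[
\gamma_cu\hits y,\qquad y\doteq\gamma_{c^-}v_{b,f},
\]
with filtrations $p$ and $p^2$. By \eqref{eq:v} and Lemma \ref{lem:two},
\begin{equation}\label{eq:later}
y\in\spn\{\text{admissible }\gamma_{c'}\gamma_{b'}f' : (f',|b'|)>(f,|b|)\text{ lexicographically}\}.
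\end{equation}

Expand $y$ in the basis \eqref{eq:basis}. Three kinds of basis element cannot occur.
\begin{itemize}
\item No element of $\cY$ has weight $k$ and filtration $p^2$.
\item No element of $\cP'$ occurs, by \eqref{eq:low}, because $\deg y>m_k$.
\item No $z\in\cZ'$ and no $\zeta_z$ occurs. Indeed, $y$ is represented by a cocycle in $A_k^{\ge p^2}$. By \eqref{eq:equiv}, there is a cocycle $y+y'$ in $N'$ with $y'$ of filtration $>p^2$. Each $z$ and each $\zeta_z$ starts a bar that is a direct summand of $N'$, with complement spanned by the other monomials. So its coefficient in any cocycle is zero.
\end{itemize}
Hence $y=\sum_z\kappa_zy_z$, where $z$ runs over basic words $\gamma_{c'}\sy{b'}f'$ of length one.

Among the $z$ with $\kappa_z\ne0$, if there are any, choose one with $(f',|b'|)$ minimal. By \eqref{eq:tri}, the admissible word $\hat z$ occurs in $y_z$ and in no other term of the sum. So it occurs in $y$, and \eqref{eq:later} gives $(f',|b'|)>(f,|b|)$. Thus every $z$ with $\kappa_z\ne0$ is a word on a symbol greater than $u$. The class
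\[
v_{c,u}=\gamma_cu-\sum_z\kappa_zz
\]
therefore has the form \eqref{eq:v}, and $v_{c,u}-\gamma_cu\in N'_k$.

By linearity, $v_{c,u}\hits0$ with filtrations $p$ and $p^2$. After a correction by an element of $A_k^{\ge p^2}$, we obtain a representative of $v_{c,u}$ whose coboundary lies in $A_k^{\ge p^2+1}$. By \eqref{eq:nolong}, a further correction by an element of $A_k^{\ge p+1}$ makes it a cocycle. Neither correction changes its class in filtration $p$.

\subsection*{Step 4: the top row in weight \texorpdfstring{$k$}{k}}
Give $Y$ the zero differential, and send its basis element $\gamma_cu$ to the cocycle just constructed. By \eqref{eq:weightk}, the resulting map $N'_k\oplus Y\to A_k^{\ge2}$ is an equivalence. Since $H^*(N')=\Gamma[\cP']$, the bound \eqref{eq:low} gives $H^{>m_k}(A_k^{\ge2})\cong Y$.

Consider the exact sequence
\[
H^j(A_k)\to K_k^j\xrightarrow{\ \partial\ }H^{j+1}(A_k^{\ge2})\to H^{j+1}(A_k),
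\]
where $K_k^j$ is the part of $K_k$ of degree $j$. This part is zero for $j<m_k$. For $j\ge m_k$ the last group vanishes by (F2). The image of the first map is $W_k$ for $j=m_k$, and it is zero for $j>m_k$, again by (F2). We obtain an exact sequence
\[
0\to W_k\to K_k\xrightarrow{\ \partial\ }Y\to0 .
\]
Realize the symbol $\sy cu$ by a preimage of the cocycle representing $v_{c,u}$. Then the symbols of weight $k$ form a basis of $K_k$. Also $\sy cu\hits v_{c,u}$, by the definition of $\partial$. This completes the induction.

\subsection*{Conclusion}
Now that all symbols are realized, the same construction gives a filtered chain map
\[
\phi\colon N=\Gamma[\cP]\otimes\bigotimes_{z\in\cZ}N_z\longrightarrow A .
\]
For every $k$, the isomorphisms \eqref{eq:E2} and \eqref{eq:split} show that $\phi$ is an equivalence in weights $<k$. So $\phi$ is an equivalence, and it induces an isomorphism of spectral sequences. This isomorphism is multiplicative on the second page, and hence on every page. By the K\"unneth theorem, the spectral sequence of $N$ is the tensor product of those of its factors. \qed

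\section{Consequences}\label{sec:cor}

We first make $\cW$ explicit. The top homology groups of the spaces $F_k$ form the Lie operad, with bracket of degree $n-1$; see \cite[III]{CLM} or \cite{Si}. So the group $E(k;V)_2^{0,m_k}$ is dual to the weight $k$ part of the free algebra on $V^*$ over this operad.

\begin{proposition}\label{prop:W}
\leavevmode
\begin{enumerate}
\item[(a)] If $p\ge5$, then $W_k=E(k;V)_2^{0,m_k}$. If $p\in\{2,3\}$, then $E(k;V)_2^{0,m_k}/W_k$ has as a basis the symbols $\sy{n,p-2}w$, where $w\in\cW$ has weight $k/p$ and $(n,p-2)$ applies to $w$. This determines the graded dimension of $W_k$ recursively.
\item[(b)] Let $V=\F\iota$ have degree $q$. Then $W_1=V$. The space $W_2$ is a line if $p$ is odd and $n+q$ is even, and it is zero otherwise. For $k\ge3$ we have $W_k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The symbol $u$ lies in column $s(u)=\deg u-m_{\wt u}\geq0$, and
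\[
s(\sy cu)=p\,s(u)+\bigl(|c|-1-(n-1)(p-1)\bigr).
\]
Both summands are nonnegative. The second vanishes only for $c=(n,p-2)$, which is a letter only if $p\le3$. Symbols outside $\cW$ have height at least $n$, so $a=n$ forces $u\in\cW$.

(b) After shifting degrees, the dual of $E(k;V)_2^{0,m_k}$ is spanned by $(\mathrm{ad}\,e)^{k-1}e$, where $e$ has the parity of $q+n-1$. The bracket $[e,e]$ is nonzero exactly when $p=2$ or $e$ is odd. The Jacobi identity gives $3[e,[e,e]]=0$. For $p=3$ and $e$ odd, it also gives
\[2[e,[e,[e,e]]]=[[e,e],[e,e]]=0.\]
So the group vanishes for $k\ge3$, except possibly when $k=p=3$ and $n+q$ is even. In that case, and when $k=p=2$, the group has dimension at most one and contains the symbol $\sy{n,p-2}\iota$. Then $W_k=0$ by (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lengths}]
A word $z\in\cZ$ of length $i$ has weight at least $p^{i+1}$, and $\zeta_z$ has weight at least $p^{i+2}$. By Theorem \ref{thm:main}, the stated condition is therefore necessary.

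Conversely, choose an even $a\ge n$ and put $z=\gamma_{(1,0)}^i\sy{a,0}\iota$. This is an element of $\cZ$ of length $i$ and weight $p^{i+1}$, and it is odd if $p$ is odd. For $k\ge p^{i+1}$, the class $\iota^{[k-p^{i+1}]}z$ supports a nonzero $d_{r_i}$. For odd $p$ and $k\ge p^{i+2}$, the class $\iota^{[k-p^{i+2}]}\zeta_z$ supports a nonzero $d_{r_i'}$. For $p=2$ we have $r_i'=r_i$. The last assertion follows because $r'_{i}<r_{i+1}$.
\end{proof}

Finally we recover the results of \cite{KL}. A word of length $i$ on $u$ lies in the summand of the second page indexed by the partition with $p^i$ blocks of size $\wt u$. Every monomial of $N$ thus lies in the summand of a single partition. The differentials in (I) and (II) split some blocks into $p$ equal blocks. So the filtered complex $N$ is the direct sum of subcomplexes indexed by the classes of the equivalence relation generated by $\preccurlyeq$. Each class has a unique maximal element. This gives the decomposition of \cite[Theorem 1.1]{KL}, for every $V$ and at the cochain level.

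For trivial coefficients, Theorem \ref{thm:main} and Proposition \ref{prop:W} show that $K_k\neq0$ exactly when $k=p^j$, or when $k=2p^j$ with $p$ odd and $n$ even. By \eqref{eq:E2}, $H^*(\Sigma_k;M_\lambda)$ vanishes unless every block of $\lambda$ has such a size. This is the Arone--Mahowald theorem in the form of \cite[Corollary 1.2]{KL}. All partitions of $k$ into powers of $p$ lie below the one given by the base $p$ expansion of $k$. So for $p=2$ or $n$ odd, the whole tensor decomposition in weight $k$ lies inside a single Knudsen--Li summand.

\end{document}
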